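\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\nn}{{\bf n}}
\newcommand{\KK}{{\cal K}}
\newcommand{\BB}{{\cal B}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{kor}[prop]{Corollary}
\newenvironment{proof}{\par\noindent{\it Proof:} }{\hfill$\Box$\par\medskip}
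\numberwithin{equation}{section}

\title{Theta and zeta functions in rank one\\ from the Euclidean wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Overview of the results}

\subsection{Introduction}

Let $Y=\Gamma\backslash X$ be a closed manifold of even dimension $n$ covered by a symmetric space $X=G/K$ of negative curvature, and let $M\subset K$ be the stabilizer of a unit tangent vector. An irreducible representation $\sigma$ of $M$ has a Selberg zeta function, built from the closed geodesics of $Y$, and a theta function, built from the spectrum of an elliptic operator on $Y$. Bunke and Olbrich \cite{BO} (see also their book \cite{BO95}) continued both functions meromorphically and found their functional equations. They described the singularities by closed geodesics and by eigenvalues on $Y$ and on the compact dual $X_d$. We give a short proof of these theorems.

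The zeta function goes back to Selberg \cite{Se}. Gangolli \cite{Ga} treated the trivial $\sigma$ in rank one, and Wakayama \cite{Wk} treated zeta functions attached to $K$-types. Fried \cite{Fr} obtained the continuation for all $\sigma$ by dynamical methods, which do not identify the divisor. The theta function is due to Cartier and Voros \cite{CV} for surfaces and to Juhl (see \cite{Ju}) in general. Earlier descriptions of the divisor rest on
\begin{itemize}
\item the Plancherel formula of $G$ \cite{Ga,Wk}, or the $\fn$-cohomology of its representations \cite{Ju,De};
\item Bismut's formula for orbital integrals \cite{Bi}, applied to zeta functions by Shen \cite{Sh};
\item Hadamard's expansion of the wave kernel, together with a Cartan--Helgason theorem for bundles, two index theorems and a case-by-case study of the restriction map $R(K)\to R(M)$ \cite{BO}.
\end{itemize}
None of these is used below. We keep the plan of \cite{BO}: lift $\sigma$ to a virtual representation of $K$, take the wave trace, and read off its identity term on $X_d$. The two difficult steps of this plan are replaced as follows.

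First, the lift is given by one formula, (\ref{lift}), valid for all $G$ and $\sigma$. Weyl's character formula computes its restriction to $M$, and a geometric series computes its entire spectrum on $X_d$.

Second, the wave kernel is $K$-equivariant, so angular derivatives act on it as operators of order zero. In normal coordinates it therefore solves the {\it Euclidean} wave equation with a first order perturbation. Picard iteration shows that the solution is holomorphic in the scale of the metric. Imaginary scales give $X_d$, and the identity theorem yields the identity term for all times at once. No parametrix is needed.

Apart from elementary structure theory \cite{Kn}, the proof uses Weyl's formulas for compact groups, the Gauss--Bonnet--Chern theorem and textbook analysis.

Several ideas are borrowed. Continuation in the metric from spheres to hyperbolic spaces appears in Taylor \cite[Ch.~8]{Ta}, and the comparison with $X_d$ is the theme of \cite{BO94,BO}. Formula (\ref{lift}) is an instance of Bott's induction \cite{Bo}, and the calculation with Weyl denominators is close to those in \cite{Pa,BO}. The hyperbolic terms are computed in the classical way \cite{Se,Wa}. The gluing argument for the theta function comes from \cite{BO}, and the factorization of the Ruelle zeta function from \cite{Fr}. We know of no earlier source for Propositions \ref{ladder} and \ref{holo}. The determinant formula and the examples of \cite{BO} are not treated here.

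\subsection{The results}

Let $G$ be a connected simple Lie group of real rank one contained in its complexification, with Cartan decomposition $\fg=\fk\oplus\fp$. Assume that $n=\dim\fp$ is even. Let $\Gamma\subset G$ be discrete, cocompact and torsion-free. Let $G^d$ be the compact group with Lie algebra $\fk\oplus i\fp$, and put $X_d=G^d/K$. We use the invariant form on $\fg^c$ which induces the metric of $X$, and give $X_d$ the metric for which $i:\fp\to i\fp$ is isometric. The curvature tensors of $X$ and $X_d$ are then opposite, so the Gauss--Bonnet--Chern theorem gives
$$\kappa:=\frac{\chi(Y)}{\chi(X_d)}=(-1)^{n/2}\frac{\vol(Y)}{\vol(X_d)}\neq0 .$$

Fix a unit vector $H\in\fp$ with stabilizer $M\subset K$, and put $\fa=\R H$, $a_r=\exp(rH)$. Let $\fn$ be the sum of the positive eigenspaces of $\ad H$, $N=\exp\fn$, and $\rho=\frac12\tr\ad H|_\fn$. Let $T$ be the largest eigenvalue of $\ad H$. Choose a Cartan subalgebra $\ft\subset\fm$ and positive roots $\Phi^+=\Phi^+_\fm\cup\Phi_\fn$ for $\ft\oplus\fa$. Their half sum is $\delta=\rho_\fm+\rho\nu$, where $\nu(H)=1$ and $\nu|_\ft=0$. Put $\varpi(\xi)=\prod_{\eta\in\Phi^+}(\xi,\eta)/(\delta,\eta)$.

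For $\sigma\in\hat M$ with highest weight $\mu_\sigma$ define
$$c(\sigma)=|\delta|^2-|\mu_\sigma+\rho_\fm|^2,\quad P(\lambda)=\varpi(\mu_\sigma+\rho_\fm+\lambda\nu),\quad L=T(\epsilon+\Z),$$
where $\epsilon\in\{0,\frac12\}$ is given by $e^{2\pi i\epsilon}=e^{2\pi i\rho/T}\sigma(\exp(2\pi iH/T))$; see Subsection \ref{roots}.

An element $\gamma$ of the representation ring $R(K)$ defines $\Z_2$-graded bundles on $X$, $Y$ and $X_d$. Let $\Omega$ be the Casimir element, with the sign for which it is of Laplace type on $X$. Put $c=c(\sigma)$ and
$$A^2=\Omega-c\quad\mbox{on $X$ and $Y$},\qquad A_d^2=-\Omega+c\quad\mbox{on $X_d$}.$$
For $\lambda\in[0,\infty)\cup i(0,\infty)$ let $m(\lambda)$ and $m_d(\lambda)$ be the graded dimensions of the $\lambda^2$-eigenspaces of $A^2$ on $Y$ and of $A_d^2$. Only finitely many imaginary $\lambda$ occur, and Weyl's law gives $\sum_{|\lambda|\le R}|m(\lambda)|=O(R^n)$.

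\begin{ddd}
$\gamma$ is $\sigma$-admissible if $\gamma|_M=\sigma$, $m_d(\lambda)=P(\lambda)$ for $0\le\lambda\in L$, and $m_d(\lambda)=0$ for all other $\lambda$.
\end{ddd}
This is the notion described in \cite[Subsection 1.1]{BO}.

\begin{prop}[The multiplicities]\label{mult}
Every $\sigma$ has a $\sigma$-admissible $\gamma$, and $m(\lambda)$ is the same for all such $\gamma$. Moreover $\kappa\in\Z$.
\end{prop}

We recall some standard facts on $\Gamma$ (see \cite{Wa,Ga}). Each $g\in\Gamma\setminus\{1\}$ is conjugate in $G$ to some $ma_{l(g)}$ with $m\in M$ and $l(g)>0$. Its centralizer $\Gamma_g$ is infinite cyclic, and we write $n_\Gamma(g)=[\Gamma_g:\langle g\rangle]$. There are $O(e^{2\rho R})$ conjugacy classes with $l(g)\le R$. Sums and products over $[g]$ run over the nontrivial classes of $\Gamma$. Put
$$C(g)=\frac{l(g)e^{\rho l(g)}\tr\sigma(m)}{2\det(\Ad(ma_{l(g)})_\fn-1)},\qquad
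E(t)=\begin{cases}\frac12\coth(Tt/2),&\epsilon=0,\\[2pt] \frac12\sinh(Tt/2)^{-1},&\epsilon=\frac12.\end{cases}$$
In the following statements $\gamma$ is any $\sigma$-admissible element.

\begin{prop}[The trace formula]\label{trace}
For even $\phi\in C_c^\infty(\R)$ and $\hat\phi(\lambda)=\int\phi(t)\cos(\lambda t)\,dt$,
\begin{equation}\label{tf}
\sum_\lambda m(\lambda)\hat\phi(\lambda)=\kappa\int_\R E(t)\,P(\partial_t)\phi(t)\,dt+\sum_{[g]}\frac{2C(g)}{n_\Gamma(g)}\phi(l(g)).
\end{equation}
\end{prop}

For $\re t>0$ let $\theta(t)=\sum m(\lambda)e^{-t\lambda}$ and $\theta_d(t)=\sum m_d(\lambda)e^{-t\lambda}$.

\begin{theorem}[The theta function]\label{theta}
Both functions extend meromorphically to $\C$, and
$$\theta(t)+\theta(-t)=2\kappa\,\theta_d(it).$$
The function $\theta$ is holomorphic except for
\begin{itemize}
\item at most simple poles at $\pm il$, with residue $\sum_{[g]:\,l(g)=l}C(g)/(\pi n_\Gamma(g))$,
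\item poles of order $n$ at $-2\pi k/T$, $k=1,2,\dots$, with the same principal part as $2\kappa\theta_d(it)$,
\item a pole of order $n$ at $0$.
\end{itemize}
\end{theorem}

For $\re s>\rho$ let
$$Z_S(s,\sigma)=\prod_{[g]:\,n_\Gamma(g)=1}\ \prod_{k\ge0}\det\left(1-e^{-(s+\rho)l(g)}S^k(\Ad(ma_{l(g)})_\fn^{-1})\otimes\sigma(m)\right).$$

\begin{theorem}[The Selberg zeta function]\label{selberg}
$Z_S(s,\sigma)$ extends meromorphically to $\C$. Its divisor is the sum of the following contributions:
\begin{itemize}
\item order $m(\lambda)$ at $s=\pm i\lambda$, for $\lambda\ne0$,
\item order $2m(0)$ at $s=0$,
\item order $-2\kappa\,m_d(\lambda)$ at $s=-\lambda$, for $0<\lambda\in L$.
\end{itemize}
It satisfies
\begin{equation}\label{fe}
\frac{Z_S(s,\sigma)}{Z_S(-s,\sigma)}=\exp\left(\frac{2\pi\kappa}{T}\int_0^sP(p)\cot\pi\Big(\frac pT-\epsilon\Big)\,dp\right).
\end{equation}
\end{theorem}

For $\re s>2\rho$ let $Z_R(s)=\prod_{[g]:\,n_\Gamma(g)=1}(1-e^{-sl(g)})^{-1}$.

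\begin{theorem}[The Ruelle zeta function]\label{ruelle}
$Z_R$ extends meromorphically to $\C$, and
$$Z_R(s)Z_R(-s)=\left(2\sin(\pi s/T)\right)^{n\chi(Y)}.$$
Hence its order is $\frac n2\chi(Y)$ at $0$, and $n\chi(Y)$ at the points $s<-2\rho$ of $T\Z$.
\end{theorem}
The factor $2$ is missing in \cite{BO}. For surfaces our formula agrees with the known one; see \cite[Section 1.2]{Sp}.

\section{Ladders}

\subsection{Roots}\label{roots}

Since $n$ is even, a maximal torus $B$ of $K$ is also maximal in $G^d$. Let $W_K\subset W_G$ be the Weyl groups and $\Phi_\fk\cup\Phi_\fp$ the roots. The space $\fp$ is a sum of $n/2$ planes, one for each pair $\pm\eta\in\Phi_\fp$, and $B$ rotates this plane through the character $e^\eta$. As $K$ is transitive on the unit sphere of $\fp$, we may assume that $H$ lies in the plane of a root $\beta$. Then
$$B_M:=B\cap M=\ker e^\beta ,$$
and we take for $\ft$ its Lie algebra.

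The image in $G^c$ of the group $SL_2(\C)$ belonging to $\beta$ commutes with $B_M$. It contains the Cayley transform, which identifies $(\ft\oplus\fa)^c$ with $\fb^c$ and $\nu$ with $\beta/|\beta|$. Under this identification $\Phi_\fm$ consists of the roots orthogonal to $\beta$, and $\Phi_\fn$ of those with $(\eta,\beta)>0$. The positive eigenvalues of $\ad H$ are $T$ and possibly $T/2$. The value $|\beta|=T/2$ would produce the Cartan integer $4$, so $\beta=T\nu$.

It follows that $2\rho/T\in\Z$ and that $\exp(2\pi iH/T)$ is the image of $-1\in SL_2(\C)$. This element lies in $B_M$ and is central in $M$, so $\epsilon$ is well defined. The polynomial $P$ has degree $\dim\fn=n-1$. It is odd, because the reflection in $\beta$ changes the sign of $\varpi$.

If $n>2$, then $K/M=S^{n-1}$ is simply connected, so $M$ is connected with maximal torus $B_M$. If $n=2$, then $K=B$ and $M=B_M$. In both cases Weyl's character formula for $M$ holds on $B_M$, with $W_M=N_M(B_M)/B_M$.

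\begin{lem}\label{weyl}
(a) $W_K$ permutes the pairs $\pm\eta\in\Phi_\fp$ transitively. The stabilizer of $\{\pm\beta\}$, acting on $B_M$, is $W_M$.

(b) The sets $\Phi_\fp\setminus\{\pm\beta\}$ and $\Phi_\fn\setminus\{\beta\}$ restrict to the same characters of $B_M$, with the same multiplicities.
\end{lem}
\begin{proof}
(a) For $\eta\in\Phi_\fp$ no compact root vanishes on $\ker\eta$, so the centralizer of $\ker\eta$ in $\fk$ is $\fb$. Hence any $k\in K$ which maps $\ker\eta$ onto $\ft$ normalizes $B$ and maps $\pm\eta$ to $\pm\beta$. Such a $k$ exists: move a unit vector of the plane of $\eta$ to $H$, and then use the conjugacy of Cartan subalgebras of $\fm$. Taking $\eta=\beta$ we also get a homomorphism from $N_M(B_M)$ to the stabilizer, with kernel $B_M$. It is onto, because an element of $N_K(B)$ preserving the plane of $\beta$ can be multiplied by an element of $B$ so as to fix $H$.

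(b) The $M$-modules $\fp/\fa$ and $\fn$ are isomorphic. Remove one trivial character of $B_M$ from each.
\end{proof}

\subsection{An explicit admissible lift}

For a character $e^\Lambda$ of $B$ put
\begin{equation}\label{lift}
f_\Lambda=\frac{e^\Lambda\prod_{\eta\in\Phi_\fp}(1-e^{-\eta})}{(1-e^\beta)\prod_{\eta\in\Phi^+}(1-e^{-\eta})},\qquad
\gamma_\Lambda=\sum_{w\in W_K}wf_\Lambda .
\end{equation}
After cancellation,
\begin{equation}\label{lift2}
f_\Lambda=\frac{e^\Lambda\prod_{\eta\in\Phi^+_\fp\setminus\{\beta\}}(1-e^{\eta})}{\prod_{\eta\in\Phi_\fk^+}(1-e^{-\eta})}.
\end{equation}
By Weyl's character formula each monomial of the numerator contributes to $\gamma_\Lambda$ either zero or, up to sign, an irreducible character of $K$. Thus $\gamma_\Lambda\in R(K)$.

\begin{prop}\label{ladder}
(a) If $e^\Lambda|_{B_M}$ is the highest weight of $\sigma$, then $\gamma_\Lambda|_M=\sigma$.

(b) Put $\xi_k=\Lambda+\delta+k\beta$. The graded spectrum of $-\Omega$ on the bundle over $X_d$ defined by $\gamma_\Lambda$ consists of the numbers $|\xi_k|^2-|\delta|^2$, $k=0,1,\dots$, counted with the weights $\varpi(\xi_k)$.
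\end{prop}
\begin{proof}
(a) We work at generic points of $B_M$, where $e^\eta\ne1$ for all roots $\eta\neq\pm\beta$. If $w\beta\ne\pm\beta$, then by (\ref{lift2}) the term $wf_\Lambda$ has a factor $1-e^{\pm\beta}$ and vanishes. In (\ref{lift}), cancel the factors $1-e^{\pm\beta}$ and apply Lemma \ref{weyl}(b). This gives
$$f_\Lambda|_{B_M}=e^\Lambda\prod_{\eta\in\Phi_\fm^+}(1-e^{-\eta})^{-1}.$$
By Lemma \ref{weyl}(a) the surviving terms are the $W_M$-translates of this function. Their sum is the character of $\sigma$.

(b) Let $\pi$ be an irreducible representation of $G^d$ with highest weight $\Lambda_\pi$ and character $\chi_\pi$. Put
$$Q_\pi=\chi_\pi\prod_{\eta\in\Phi^+}(1-e^{-\eta})=\sum_{w\in W_G}\det(w)\,e^{w(\Lambda_\pi+\delta)-\delta}.$$
By Frobenius reciprocity and Weyl's integration formula for $K$, the graded multiplicity of $\pi$ in the space of sections is
$$\int_Bf_\Lambda\,\overline{\chi_\pi}\prod_{\eta\in\Phi_\fk}(1-e^{-\eta})
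=\int_B\frac{e^\Lambda\,\overline{Q_\pi}}{1-e^\beta}
=\sum_{k\ge0}\int_Be^{\Lambda+k\beta}\,\overline{Q_\pi}.$$
The last step is valid because $\overline{Q_\pi}/(1-e^\beta)$ is a trigonometric polynomial, so the remainder of the geometric series eventually integrates to zero.

The $k$-th integral equals $\det(w)$ if $\xi_k=w(\Lambda_\pi+\delta)$, and is zero if there is no such $w$. A singular $\xi_k$ occurs for no $\pi$ and has $\varpi(\xi_k)=0$. A regular $\xi_k$ occurs for exactly one $\pi$. For this $\pi$ the dimension formula gives $\det(w)\dim\pi=\varpi(\xi_k)$, and $-\Omega$ acts by $|\xi_k|^2-|\delta|^2$.
\end{proof}

\begin{kor}\label{exist}
Every $\sigma\in\hat M$ has a $\sigma$-admissible lift.
\end{kor}
\begin{proof}
Extend the highest weight of $\sigma$ from $B_M$ to a character $e^\Lambda$ of $B$, and write $\Lambda=\mu_\sigma+x\nu$. Evaluation at $\exp(2\pi iH/T)$ shows that $x+\rho\in L$. Adding a multiple of $\beta$ to $\Lambda$ we arrange $x+\rho=T\epsilon$. Then $\xi_k=\mu_\sigma+\rho_\fm+\lambda\nu$ with $\lambda=T(\epsilon+k)$. Hence $|\xi_k|^2-|\delta|^2+c(\sigma)=\lambda^2$ and $\varpi(\xi_k)=P(\lambda)$, so $\gamma_\Lambda$ is admissible.
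\end{proof}

\subsection{The dual theta function}\label{dual}

Let $\sum'$ denote summation over $0\le\lambda\in L$, where $\lambda=0$ has weight $\frac12$. For $\re t>0$ we have $E(t)=\sum'e^{-t\lambda}$. Since $P(0)=0$,
$$\theta_d=P(-\partial_t)E .$$
Both $P$ and $E$ are odd. Thus $\theta_d$ is an even meromorphic function whose poles are the points of $\frac{2\pi i}{T}\Z$, each of order exactly $n$.

\section{The trace formula}

In this section $\gamma\in R(K)$ and the constant $c\in\R$ in $A^2$ and $A_d^2$ are arbitrary unless specified. Fix an even $\phi\in C_c^\infty(-R,R)$. For a unitary representation $\tau$ of $K$, sections are functions $F$ on $G$ or $G^d$ with $F(gk)=\tau(k)^{-1}F(g)$. By finite propagation speed and elliptic regularity, the operator $\hat\phi(A)=\int\phi(t)\cos(tA)\,dt$ on $X$ has the form
$$\hat\phi(A)F(g)=\int_G\KK(g^{-1}g')F(g')\,dg',$$
where $\KK$ is smooth, compactly supported, and satisfies $\KK(k_1gk_2)=\tau(k_1)\KK(g)\tau(k_2)$. For $\gamma=\tau^+-\tau^-$ we take $\tau=\tau^+\oplus\tau^-$ and write $\str$ for the supertrace. Summing the kernel over $\Gamma$ and collecting conjugacy classes gives
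\begin{equation}\label{pre}
\sum_\lambda m(\lambda)\hat\phi(\lambda)=\vol(Y)\str\KK(1)+\sum_{[g]}\int_{\Gamma_g\backslash X}\str\KK(x^{-1}gx)\,dx .
\end{equation}

\subsection{Reduction to the Euclidean wave equation}

We represent a section $F$ by the function $f(x)=F(e^x)$ on $\fp$, or on a neighbourhood of $0$ in $i\fp$. An $\End(V_\tau)$-valued function or distribution $f$ is called equivariant if $f(\Ad(k)x)=\tau(k)f(x)\tau(k)^{-1}$. Operators on sections act on such an $f$ column by column.

Let $X_j$ be an orthonormal basis of $\fp$, let $\partial_j$ be the corresponding derivatives on $\fp^c$, and put $\Delta=\sum\partial_j^2$. Let $U$ be the open set of all $x\in\fp^c$ for which $\ad x$ has no eigenvalue in $i\pi\Z\setminus\{0\}$.

\begin{lem}\label{flat}
There is a first order operator $\BB=\sum b_j(x)\partial_j+b_0(x)$, with holomorphic coefficients $U\to\End(\End V_\tau)$, such that on equivariant distributions $-\Delta+\BB$ equals $A^2$ on $\fp$ and equals $-A_d^2$ near $0$ in $i\fp$.
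\end{lem}
\begin{proof}
Put $J(x)=\sinh(\ad x)/\ad x$. The formula $e^{-x}de^x=\frac{1-e^{-\ad x}}{\ad x}\,dx$ shows that the right derivative of $F$ along $v\in\fp^c$ is represented by
$$\partial_{J(x)^{-1}v}f-\tau\left(\tanh(\tfrac12\ad x)v\right)f .$$
This holds on $\fp$ and on $i\fp$, and the coefficients are holomorphic on $U$. The element $\Omega$ is $-\sum X_j^2$ plus an element of the enveloping algebra of $\fk$, which acts by a constant matrix. Apply the formula to $\tau$ and then to $\fp^*\otimes\tau$. We find that $A^2$ and $-A_d^2$ are restrictions of one holomorphic operator on $U$, with principal part $-\sum_{j,j'}(J(x)^{-2}X_j,X_{j'})\partial_j\partial_{j'}$.

The function $\zeta^2/\sinh^2\zeta-1$ is $\zeta^2$ times an even function with poles only in $i\pi\Z\setminus\{0\}$. Hence $(J(x)^{-2}\xi,\xi)-(\xi,\xi)$ is a quadratic form in $[x,\xi]\in\fk^c$ with coefficients holomorphic on $U$. For a basis $Y_a$ of $\fk$ we have $(Y_a,[x,\xi])=([Y_a,x],\xi)$. So our operator has the form
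$$-\Delta+\sum_{a,b}q_{ab}(x)V_aV_b+\mbox{(terms of order $\le1$)},\qquad V_a=\partial_{[Y_a,x]},$$
with $q_{ab}$ holomorphic on $U$. If $f$ is equivariant, then $V_af=[\tau(Y_a),f]$, and therefore $V_aV_bf=[\tau(Y_b),[\tau(Y_a),f]]$. This is of order zero.
\end{proof}

\subsection{The identity term}

Let ${\cal Z}$ be the connected open set $\{\re z>0\}\cup\{|z|<\pi/(2RT)\}$.

\begin{prop}\label{holo}
There is a holomorphic function $I$ on ${\cal Z}$ such that
$$I(1)=\str\KK(1),\qquad I(iy)=\frac{y^n}{\vol(X_d)}\sum_\lambda m_d(\lambda)\hat\phi(y\lambda)\quad\mbox{for small $y>0$}.$$
\end{prop}
\begin{proof}
By additivity we may assume that $\gamma=\tau$ is a true representation. Choose $\psi\in C_c^\infty(\fp)$ supported in $|x|<2R$ and equal to $1$ near $\{|x|\le R\}$. For $x\in\fp$ the eigenvalues of $\ad x$ are real and of modulus at most $T|x|$. Thus $zx\in U$ for $z\in{\cal Z}$ and $|x|<2R$, and
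$$\BB_z=\psi(x)\Big(\sum_j z\,b_j(zx)\partial_j+z^2b_0(zx)\Big)$$
is a holomorphic family of bounded operators $H^k(\fp)\to H^{k-1}(\fp)$ for every $k$.

On $[-R,R]\times\fp$ consider the Cauchy problem
\begin{equation}\label{cauchy}
\partial_t^2u-\Delta u+\BB_zu=0,\qquad u(0)=\delta_0\cdot{\rm id},\qquad\partial_tu(0)=0 .
\end{equation}
For $u\in C([-R,R],H^{-n})$ it is equivalent to the Volterra equation
$$u(t)=\cos(t\sqrt{-\Delta})\,u(0)-\int_0^t\frac{\sin((t-t')\sqrt{-\Delta})}{\sqrt{-\Delta}}\,\BB_zu(t')\,dt'.$$
The sine operator regains the derivative lost by $\BB_z$. So the $j$-th power of the integral operator has norm at most $C^j/j!$, locally uniformly in $z$. There is therefore a unique solution $u_z$, and it is holomorphic in $z$.

For $\varphi\in C_c^\infty(-R,R)$ put $u_z[\varphi]=\int\varphi(t)u_z(t)\,dt$. By (\ref{cauchy}),
$$u_z[\varphi]=(1-\Delta)^{-1}\left(u_z[\varphi-\varphi'']-\BB_zu_z[\varphi]\right).$$
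By induction on $k$, each $z\mapsto u_z[\varphi]$ is holomorphic with values in every $H^k$. In particular $I(z):=\tr u_z[\phi](0)$ is holomorphic.

Let $\delta_o$ be the delta distribution at the origin times the identity of $V_\tau$. The wave kernel $\cos(tA)\delta_o$ is equivariant and supported in $|x|\le|t|$, where $\psi=1$. By Lemma \ref{flat} it solves (\ref{cauchy}) for $z=1$. Uniqueness gives $I(1)=\tr\KK(1)$.

For $z=iy$ with small $y>0$, use the chart $x\mapsto e^{iyx}K$ of $X_d$ on $|x|<2R$. In this chart $y^n\delta_o$ becomes $\delta_0\cdot{\rm id}$. On equivariant distributions supported in $|x|\le R$, the operator $y^2A_d^2$ becomes $-\Delta+\BB_{iy}$. The same argument gives $u_{iy}(t)=y^n\cos(tyA_d)\delta_o$. So $I(iy)$ is $y^n$ times the local trace of $\hat\phi(yA_d)$. By homogeneity the local trace is the trace divided by $\vol(X_d)$.
\end{proof}

\begin{kor}\label{ident}
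If $\gamma$ is $\sigma$-admissible and $c=c(\sigma)$, then
$$\vol(Y)\str\KK(1)=\kappa\int_\R E(t)\,P(\partial_t)\phi(t)\,dt .$$
\end{kor}
\begin{proof}
Let $z=iy$ with $y>0$ small. Integration by parts gives
$$P(\lambda)\hat\phi(y\lambda)=\int e^{-z\lambda t}\,P(z^{-1}\partial_t)\phi(t)\,dt .$$
Multiply by $e^{-h\lambda}$, $h>0$, and apply $\sum'$. This replaces $e^{-z\lambda t}$ by $E(h+zt)$, which is $O(1/|t|)$ on $[-R,R]$ uniformly in small $h$. The function $P(z^{-1}\partial_t)\phi$ is odd and so vanishes at $t=0$. Letting $h\to0$ we get
$$I(z)=\frac{(-1)^{n/2}}{\vol(X_d)}\int zE(zt)\cdot z^{n-1}P(z^{-1}\partial_t)\phi(t)\,dt .$$
The right hand side is holomorphic on ${\cal Z}$. Hence the equation holds at $z=1$.
\end{proof}

\subsection{The hyperbolic terms}

\begin{lem}\label{hyp}
The term of $[g]$ in (\ref{pre}) is $2C(g)\phi(l(g))/n_\Gamma(g)$ if $\gamma|_M=\sigma$ and $c=c(\sigma)$. It is zero if $\gamma|_M=0$.
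\end{lem}
\begin{proof}
Normalize $d\nn$ on $N$ so that the volume element at $\nn a_rK$ is $e^{-2\rho r}d\nn\,dr$. Let $v\in V_\tau$ be of $M$-type $\sigma'$, let $\omega\in\R$, and put $F(\nn a_rk)=e^{(\rho+i\omega)r}\tau(k)^{-1}v$. Modulo $\fn\,{\cal U}(\fg)$ the element $-\Omega$ is $H^2-2\rho H$ plus the Casimir element of $\fm$. Therefore $\Omega F=(\omega^2+c(\sigma'))F$. Uniqueness for the wave equation, evaluated at $1\in G$, gives
$$\int_\R e^{i\omega r}\Big(e^{-\rho r}\int_N\KK(\nn a_r)v\,d\nn\Big)dr=\hat\phi\left(\sqrt{\omega^2+c(\sigma')-c}\right)v .$$
So $e^{-\rho r}\int_N\KK(\nn a_r)\,d\nn$ acts on the $\sigma'$-isotypic part by a scalar which depends on $\sigma'$ but not on $\tau$. For $c=c(\sigma')$ this scalar is $\phi(r)$. Consequently
\begin{equation}\label{abel}
\int_N\str\KK(\nn a_rm)\,d\nn=e^{\rho r}\phi(r)\tr\sigma(m)
\end{equation}
in the first case, and the integral vanishes in the second.

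After conjugation in $G$ we may assume that $g=ma_l$. In the coordinates $x=a_r\nn K$ the volume element is $dr\,d\nn$, and $0\le r<l/n_\Gamma(g)$ is a fundamental domain for $\Gamma_g$. We have $x^{-1}gx=(\nn^{-1}g\nn g^{-1})g$. The map $\nn\mapsto\nn^{-1}g\nn g^{-1}$ is a diffeomorphism of $N$ with Jacobian $\det(\Ad(g)_\fn-1)>0$, as one sees on the successive quotients of the central series. The term of $[g]$ is thus
$$\frac{l}{n_\Gamma(g)\det(\Ad(g)_\fn-1)}\int_N\str\KK(\nn g)\,d\nn ,$$
and (\ref{abel}) finishes the proof.
\end{proof}

Proposition \ref{trace} follows from (\ref{pre}), Corollary \ref{ident} and Lemma \ref{hyp}.

\subsection{Resolvents and multiplicities}

Let $\gamma$ be $\sigma$-admissible. Choose $b>\rho$ larger than $|\lambda|$ for all imaginary $\lambda$ in the spectrum on $Y$. All three terms of (\ref{tf}) are continuous in the norm $\max_{j\le n+1}\sup_te^{b|t|}|\phi^{(j)}(t)|$. For the left hand side this follows from Weyl's law, since $\hat\phi(\lambda)=O(|\lambda|^{-n-1})$. For the last term it follows from the bound on the number of classes and $C(g)=O(l(g)e^{-\rho l(g)})$.

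Put $\partial_*=-\frac1{2s}\frac d{ds}$. For $\re s>b$ let
$$\phi_s(t)=\partial_*^n\,\frac{e^{-s|t|}}{2s},\qquad\mbox{so that}\qquad\hat\phi_s(\lambda)=\frac{n!}{(s^2+\lambda^2)^{n+1}} .$$
The function $\phi_s$ is of class $C^{2n}$ and is a limit of even test functions in the above norm. Hence (\ref{tf}) applies to it. Define
$$D(s)=\sum_{[g]}\frac{2C(g)}{n_\Gamma(g)}e^{-sl(g)},\qquad
\Psi(s)={\sum}'\Big(\frac1{s+\lambda}-\frac1{T+\lambda}\Big).$$
For $\re s>0$ we have $\Psi(s)=\int_0^\infty E(t)(e^{-st}-e^{-Tt})\,dt$. The operator $\partial_*^n$ kills the even polynomial $P(s)/s$. So for $t>0$
$$P(\partial_t)\phi_s(t)=-\partial_*^n\,\frac{P(s)(e^{-st}-e^{-Tt})}{2s}.$$
The integrand of the identity term is even in $t$, and (\ref{tf}) becomes
\begin{equation}\label{res}
\sum_\lambda\frac{n!\,m(\lambda)}{(s^2+\lambda^2)^{n+1}}=\partial_*^n\,\frac{D(s)-2\kappa P(s)\Psi(s)}{2s}.
\end{equation}

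\noindent{\it Proof of Proposition \ref{mult}:}
Existence is Corollary \ref{exist}. The right hand side of (\ref{res}) does not involve $\gamma$, and the poles of the left hand side determine the numbers $m(\lambda)$.

For the last assertion take $\gamma=\gamma_0-\gamma_\beta$ and $c=0$. By Proposition \ref{ladder}, $\gamma|_M=0$, and the graded spectrum on $X_d$ is the single eigenvalue $0$ with weight $\varpi(\delta)=1$. Proposition \ref{holo} gives $I(z)=(-1)^{n/2}z^n\hat\phi(0)/\vol(X_d)$. By Lemma \ref{hyp}, equation (\ref{pre}) now reads $\sum m(\lambda)\hat\phi(\lambda)=\kappa\hat\phi(0)$. Insert $\phi_s$ and compare the poles at $s=0$. This gives $\kappa=m(0)\in\Z$.
\hfill$\Box$

\section{The theta function}

We use the following facts on boundary values \cite[Section 3.1]{Ho}. Let $f$ be holomorphic on both sides of an interval of the imaginary axis, and locally bounded by a power of $1/|\re t|$. Then $f$ has distributional boundary values $f(iy\pm0)$. If the jump $f(iy+0)-f(iy-0)$ vanishes, then $f$ extends holomorphically across the interval. The jump of $1/(t-iy_0)$ is $2\pi\delta_{y_0}$, and differentiation gives the jumps of its powers. Hence a jump supported at $y_0$ means that $f$ is meromorphic at $iy_0$, with the corresponding principal part.

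\medskip\noindent{\it Proof of Theorem \ref{theta}:}
The function $\theta_d$ was continued in Subsection \ref{dual}. For $\re t<0$ define
$$\theta(t):=2\kappa\theta_d(it)-\theta(-t).$$
In the left half plane this has exactly the poles claimed. By Weyl's law, $\theta(t)=O(|\re t|^{-n})$ locally near the imaginary axis. For $y\neq0$ the jump of $\theta$ is
$$\theta(iy+0)+\theta(-iy+0)-2\kappa\theta_d(y)=2\sum_\lambda m(\lambda)\cos(\lambda y)-2\kappa\theta_d(y).$$
Since $\theta_d=P(-\partial_y)E$, the trace formula shows that on $\R\setminus\{0\}$ this even distribution equals
$$2\sum_{[g]}\frac{C(g)}{n_\Gamma(g)}\left(\delta_{l(g)}+\delta_{-l(g)}\right).$$
In particular, near $y=0$ the jump is supported at $0$. So $\theta$ is meromorphic on $\C$, with the stated residues at $\pm il$. The order of the pole at $0$ is at most $n$ by the growth estimate. It is at least $n$ because the even part of $\theta$ is $\kappa\theta_d(it)$.
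\hfill$\Box$

\section{The Selberg zeta function}

\subsection{The logarithmic derivative}

Expand the logarithm of the Euler product. Use $\sum_k\tr S^kQ=\det(1-Q)^{-1}$ for $Q=\Ad(ma_l)_\fn^{-1}$, $\det\Ad(ma_l)_\fn=e^{2\rho l}$, and the fact that $\dim\fn$ is odd. For $\re s>\rho$ this gives
\begin{equation}\label{log}
\log Z_S(s,\sigma)=\sum_{[g]}\frac{e^{(\rho-s)l(g)}\tr\sigma(m)}{n_\Gamma(g)\det(1-\Ad(ma_{l(g)})_\fn)} .
\end{equation}
Hence $Z_S'/Z_S=D$. The series
$$\Sigma(s)=\sum_\lambda\frac{m(\lambda)}{s^2+\lambda^2}\left(\frac{b^2-s^2}{b^2+\lambda^2}\right)^n$$
defines an even meromorphic function on $\C$. Its terms differ from $m(\lambda)/(s^2+\lambda^2)$ by polynomials in $s^2$ of degree less than $n$. So $\partial_*^n\Sigma$ is the left hand side of (\ref{res}). It follows that there is a polynomial $q$ with
\begin{equation}\label{D}
D(s)=2s\left(\Sigma(s)+q(s^2)\right)+2\kappa P(s)\Psi(s).
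\end{equation}

\subsection{Singularities and functional equation}

{\it Proof of Theorem \ref{selberg}:}
Formula (\ref{D}) continues $D$ to $\C$ with only simple poles. The first summand has residue $m(\lambda)$ at $\pm i\lambda\ne0$ and residue $2m(0)$ at $0$. The second is regular at $0$ and has residue $2\kappa P(-\lambda)=-2\kappa m_d(\lambda)$ at $-\lambda$, for $0<\lambda\in L$. All residues are integers by Proposition \ref{mult}. Thus $Z_S$ is meromorphic, with the stated divisor.

The first summand of (\ref{D}) is odd. The partial fraction expansion of the cotangent gives
$$D(s)+D(-s)=2\kappa P(s)\left(\Psi(s)-\Psi(-s)\right)=\frac{2\pi\kappa}TP(s)\cot\pi\Big(\frac sT-\epsilon\Big).$$
This is the logarithmic derivative of $Z_S(s,\sigma)/Z_S(-s,\sigma)$. The quotient equals $1$ at $s=0$, because $Z_S$ has even order there. This proves (\ref{fe}).
\hfill$\Box$

\section{The Ruelle zeta function}

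We now write $P_\sigma$ and $L_\sigma$. Decomposing the exterior powers of $\fn^c$ defines integers $j(\sigma,x)$, almost all zero, with
\begin{equation}\label{j}
\det(1-\Ad(ma_l)_\fn)=\sum_{\sigma\in\hat M,\ x\in\R}j(\sigma,x)\tr\sigma(m)\,e^{(\rho-x)l}.
\end{equation}

\begin{lem}\label{comb}
(a) $j(\sigma,-x)=-j(\sigma,x)$.

(b) If $j(\sigma,x)\ne0$, then $x\in L_\sigma$.

(c) $\sum j(\sigma,x)P_\sigma(s+x)=\frac n2\chi(X_d)$, and this integer is even.
\end{lem}
\begin{proof}
The map $\Ad(m)_\fn$ is orthogonal of determinant one, and $\Ad(a_l)_\fn$ is symmetric. So the left hand side of (\ref{j}) is unchanged by $m\mapsto m^{-1}$, and is multiplied by $-e^{-2\rho l}$ under $l\mapsto-l$. This gives (a). For (b), note that $\exp(2\pi iH/T)$ acts by $e^{2\pi i(\rho-x)/T}$ on the $(\rho-x)$-eigenspace of $H$, and that $2\rho/T\in\Z$.

For (c), write (\ref{j}) as $\prod_{\Phi_\fn}(1-e^{-\eta})=\sum j(\sigma,x)\tr\sigma\cdot e^{(x-\rho)\nu}$ on $\ft\oplus\fa$. Multiply by $e^\delta\prod_{\Phi_\fm^+}(1-e^{-\eta})$ to obtain
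$$\sum_{w\in W_G}\det(w)e^{w\delta}=\sum j(\sigma,x)\sum_{w\in W_M}\det(w)e^{w(\mu_\sigma+\rho_\fm)+x\nu},$$
where $W_M$ is now embedded in $W_G$ so as to fix $\nu$. Replace each $e^\xi$ by $\varpi(\xi+s\nu)$. The right hand side becomes $|W_M|\sum j(\sigma,x)P_\sigma(s+x)$. The left hand side becomes $|W_G|$. Indeed, $\sum_w\det(w)\varpi(w\xi+s\nu)$ is an alternating polynomial in $\xi$ of degree at most $|\Phi^+|$, so it equals its leading term $|W_G|\varpi(\xi)$.

Now $|W_K|/|W_M|=n/2$ by Lemma \ref{weyl}(a), and $|W_G|/|W_K|=\chi(X_d)$ by the Hopf--Samelson formula. Finally $|W_G|/|W_M|$ is even, since the reflection in $\beta$ commutes with $W_M$ and does not belong to it.
\end{proof}

\noindent{\it Proof of Theorem \ref{ruelle}:}
We have $\log Z_R(s)=\sum_{[g]}e^{-sl(g)}/n_\Gamma(g)$. So (\ref{log}) and (\ref{j}) give $Z_R(s)=\prod Z_S(s+x,\sigma)^{j(\sigma,x)}$, which is meromorphic. By (a) and (\ref{fe}), in the upper half plane
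$$Z_R(s)Z_R(-s)=\exp\left(\frac{2\pi\kappa}T\sum j(\sigma,x)\int_0^{s+x}P_\sigma(p)\cot\pi\Big(\frac pT-\epsilon_\sigma\Big)dp\right).$$
By (b) and (c) the exponent has derivative $n\chi(Y)\frac\pi T\cot(\pi s/T)$. This proves the functional equation up to a constant factor.

To find the constant let $s\to i\infty$, and write the cotangent as $-i$ plus an exponentially decreasing remainder. The integrals of the remainder tend to limits which do not depend on $x$, and these cancel by (a). The sum $\sum j(\sigma,x)\int_0^{s+x}P_\sigma(p)\,dp$ vanishes at $s=0$ by (a), so it equals $\frac n2\chi(X_d)s$ by (c). Therefore
$$Z_R(s)Z_R(-s)\sim e^{-i\pi n\chi(Y)s/T}.$$
On the other hand $2\sin(\pi s/T)\sim ie^{-i\pi s/T}$, and $n\chi(Y)=2\kappa\cdot\frac n2\chi(X_d)$ is divisible by $4$. So the constant is $1$. The orders follow, since $Z_R$ has neither zeros nor poles in $\re s>2\rho$.
\hfill$\Box$

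\end{document}
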